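# Sharp moment conditions for the quenched local limit theorem in random conductance models with long-range jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the variable speed random walk on $\mathbb Z^d$, $d\ge2$, among stationary ergodic conductances with jumps of arbitrary length. Suppose that $\sum_z|z|^2\omega_{0z}\in L^p$ and that the nearest-neighbour resistances are in $L^q$, where $p,q\in(1,\infty]$. We show that these assumptions imply the quenched local limit theorem if and only if $1/p+1/q<2/d$. The convergence is then uniform on all of $\mathbb Z^d$. When $|z|^2$ is replaced by $|z|^m$, we find the optimal range up to its boundary. Under first moments alone, we prove a local limit theorem in total variation and the quenched invariance principle.

## 1. Setting and results

Let $d\ge2$. Let $\omega_{xy}=\omega_{yx}\ge0$, for $x\ne y$ in $\mathbb Z^d$, be random conductances whose law $\mathbb P$ is stationary and ergodic under translations. Put
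$$\mu_m(x)=\sum_y|x-y|^m\omega_{xy},\qquad \mu=\mu_2,\qquad \nu(x)=\sum_{y:|y-x|=1}\omega_{xy}^{-1}.$$
Throughout we assume
$$\mathbb E\mu(0)+\mathbb E\nu(0)<\infty. \tag{1}$$

Let $X$ be the walk with generator $Lf(x)=\sum_y\omega_{xy}(f(y)-f(x))$. Write $P_x$ for its quenched law and $u_t(x)=P_0(X_t=x)$. Let $k_t$ be the centred Gaussian density with covariance $t\Sigma$, where $\Sigma$ is the homogenized matrix recalled in Section 2. The usual quenched local limit theorem says that almost surely, for all $R>0$ and $0<T_1<T_2$,
$$\lim_{n\to\infty}\ \sup_{|\xi|\le R}\ \sup_{t\in[T_1,T_2]}\big|n^du_{n^2t}(\lfloor n\xi\rfloor)-k_t(\xi)\big|=0. \tag{LLT}$$

For $m\ge2$ and $p,q\in(1,\infty]$, we say that the environment *has moments $(m,p,q)$* if $\mu_m(0)\in L^p(\mathbb P)$ and $\nu(0)\in L^q(\mathbb P)$. We write $\sigma=1/p+1/q$.

### Previous results

To our knowledge, the best previous results are the following.

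* **Long-range local limit theorem.** Chen, Kumagai and Wang [CKW] proved (LLT) under moments $(d+2,p,q)$ with $\sigma\le(1+1/p)/d$ and $1/(p-1)+1/q<2/d$. When $q=\infty$, they need only $m=2$. The optimal conditions are described as an open problem in the survey [A].
* **Nearest-neighbour local limit theorem.** Following [ADS], Bella and Schäffner [BS2] proved (LLT) for $q>d/2$ and $\sigma<2/(d-1)$. For $q=\infty$ and $d\ge4$, this is optimal up to equality by Deuschel and Fukushima [DF].
* **Quenched invariance principle.** Biskup, Chen, Kumagai and Wang [BCKW] proved it under moments $(2,p,q)$ with $\sigma<2/d$. For nearest-neighbour walks it is known when $\sigma<2/(d-1)$ [BS1], and under (1) when $d=2$ [Bi]. Moments of order less than one do not suffice [BBT]. First moments have been expected to suffice in every dimension; see [BCKW, Section 2].
* **Upper bounds.** Andres, Chen, Slowik and Yin [ACSY] proved $u_t(0)\le C(\omega)t^{-d/2}$ for $d\ge3$, under moments $(m,p,q)$ with $m>d$, $p>d/(m-2)$ and $\sigma<2/d$. They also treat other speed measures, which we do not.

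### New results

**Theorem 1 (uniform local limit theorem).** *Suppose that the environment has moments $(m,p,q)$ with*
$$q>\frac d2\qquad\text{and}\qquad\frac1p+\frac1q<\min\Big\{\frac md,\ \frac2{d-1}\Big\}. \tag{2}$$
*Then, almost surely,*
$$\lim_{t\to\infty}t^{d/2}\sup_{x\in\mathbb Z^d}|u_t(x)-k_t(x)|=0.$$
*In particular, (LLT) holds.*

For $m=2$, condition (2) is just $\sigma<2/d$. This settles the variable speed form of [BCKW, Problem 2.7], which [CKW] solved in part. For $m=d+2$, as in [CKW], condition (2) is the whole nearest-neighbour range of [BS2]. Thus Theorem 1 contains both earlier local limit theorems.

**Theorem 2 (sharpness).** *Let $m\ge2$ and $p,q\in(1,\infty]$. In each of the following cases, there is a stationary ergodic environment with moments $(m,p,q)$ for which (LLT) fails almost surely:*

*(a) $q<d/2$; (b) $\sigma>m/d$; (c) $\sigma>2/(d-1)$; (d) $m=2$ and $\sigma=2/d$.*

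So for $m=2$, the condition $\sigma<2/d$ is necessary and sufficient. For $m>2$, we leave the boundary of (2) undecided.

**Theorem 3 (first moments).** *Assume only (1). Then, almost surely:*

*(a) $\sum_x|u_t(x)-k_t(x)|\to0$ as $t\to\infty$;*

*(b) under $P_0$, the process $(n^{-1}X_{n^2t})_{t\ge0}$ converges in law, in the Skorokhod topology, to Brownian motion with covariance $\Sigma$.*

**Theorem 4 (upper bound).** *Assume (1), and that $\nu(0)\in L^q$ for some $q>d/2$. Then*
$$\sup_{t>0}\sup_{x\in\mathbb Z^d}t^{d/2}u_t(x)\in L^{2q/d}(\mathbb P).$$
*Moreover, almost surely, $t^{\frac d2(1-\frac1r)}\|u_t-k_t\|_{\ell^r}\to0$ for every $r\in[1,\infty)$, and $t^{d/2}u_t(0)\to k_1(0)$.*

**Corollary 5 (long-range percolation).** *Let the $\omega_{xy}\in\{0,1\}$ be independent, with $\mathbb P(\omega_{xy}=1)=|x-y|^{-d-s}$ and $s>2$. Then the conclusions of Theorems 3 and 4 hold. Furthermore, (LLT) holds if and only if $s>d$.*

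In [CKW], (LLT) was obtained for $s\ge2d-2$ and $s>d+2$. The invariance principle for $2<s\le d$ is [BCKW, Problem 2.9]. That problem concerns the jump chain, to which Theorem 3(b) transfers by the standard ergodic time change.

### Method

We control the coefficients through their averages against the heat kernel, using maximal theorems for the environment seen from the walk. This avoids spatial cutoffs in the regularity argument, and with them the nonlocal tail terms of [CKW].

Theorem 3 uses Nash's entropy argument [N]; see [Ba] for a version on graphs. Tóth [T] combined that argument with an ergodic theorem for the environment process in doubly stochastic environments. Here we also obtain the entropy *lower* bound from the ergodic theorem, so no heat kernel upper bound is needed as an input.

Theorems 1 and 4 use De Giorgi's iteration and a trace inequality of the type due to D. R. Adams. The idea of gaining one dimension by adapting a test function to the coefficients comes from [BS1, BS2]. Cases (a)–(c) of Theorem 2 use traps, long edges and conducting segments, in the spirit of examples in [ADS, BCKW, DF].

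## 2. Notation and standard facts

Edges are unordered pairs $e=\{x,y\}$. We put $|e|=|x-y|$ and $\nabla_ef=f(y)-f(x)$, for an arbitrary fixed orientation. Let
$$\mathcal E(f,g)=\sum_e\omega_e\nabla_ef\,\nabla_eg,\qquad\mathcal E(f)=\mathcal E(f,f),\qquad\Gamma f(x)=\sum_y\omega_{xy}|f(y)-f(x)|^2.$$
Norms $\|\cdot\|_r$ and the pairing $\langle\cdot,\cdot\rangle$ refer to counting measure. For $g\ge0$ and $S\subset\mathbb Z^d$, write $g(S)=\sum_{x\in S}g(x)$. If $f$ is bounded and $g$ is finitely supported, then $\mathcal E(f,g)=-\langle Lf,g\rangle$.

Constants $c$ are deterministic. Constants $C$ may depend on $\omega$, but not on the time or the scale.

**(F1) The walk and the corrector** (see [Bi, Sections 2–3 and Proposition 4.15] and [BCKW]). Under (1), the walk does not explode. Its semigroup $P_t$ is symmetric, $u_t>0$ for $t>0$, and $\partial_tu_t=Lu_t$. The environment seen from the walk is stationary, reversible and ergodic under $\mathbb P$.

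There is a corrector $\chi:\mathbb Z^d\to\mathbb R^d$, with $\chi(0)=0$, such that $\Phi(x)=x+\chi(x)$ is harmonic and $\Gamma\chi$ is a stationary integrable field. The matrix $\Sigma=\mathbb E\sum_z\omega_{0z}\Phi(z)\Phi(z)^{\mathsf T}$ is positive definite. Almost surely, the martingale $n^{-1}\Phi(X_{n^2\cdot})$ converges under $P_0$ to Brownian motion with covariance $\Sigma$, and
$$\#\{x:|x|\le Rn,\ |\chi(x)|>\varepsilon n\}=o(n^d)\qquad\text{for all }R,\varepsilon>0. \tag{3}$$

**(F2) Ergodic theorems.** Let $g\ge0$ be a stationary integrable field. The spatial ergodic theorem gives $g(\{|x|\le n\})=O(n^d)$ almost surely. Applying it to $g1_{\{g>\lambda\}}$ and letting $\lambda\to\infty$ shows that $g(S_n)=o(n^d)$ whenever $S_n\subset\{|x|\le Rn\}$ and $|S_n|=o(n^d)$.

The map $g(0)\mapsto\langle u_t,g\rangle$ is the semigroup of the environment process, a symmetric Markov semigroup on $L^r(\mathbb P)$. Hopf's maximal ergodic theorem [K] therefore gives
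$$\sup_{t\ge1}\frac1t\int_0^t\langle u_s,g\rangle\,ds<\infty\quad\text{a.s.} \tag{4}$$
Stein's maximal theorem [S, Chapter III] gives
$$\Big\|\sup_{t>0}\langle u_t,g\rangle\Big\|_{L^r(\mathbb P)}\le c_r\|g(0)\|_{L^r(\mathbb P)},\qquad1<r\le\infty. \tag{5}$$

**(F3) Analyticity** [S, Chapter III]. For $1<r<\infty$, a symmetric Markov semigroup is analytic and contractive on $\ell^r$ in a sector depending only on $r$. Hence
$$\|Lu_t\|_r\le c_rt^{-1}\|u_{t/2}\|_r\le c_rt^{-1}\|u_{t/2}\|_\infty^{1-1/r}. \tag{6}$$

**(F4) Lattice inequalities.** For $f\in\ell^1$, we have $\|f\|_{d/(d-1)}\le\sum_{|e|=1}|\nabla_ef|$. For an integer $\rho\ge1$, let $Q(x,\rho)=\{y:|y-x|_\infty<\rho\}$. If $f_Q$ is the average of $f$ over $Q=Q(x,\rho)$, then
$$\sum_Q|f-f_Q|\le c\rho\sum_{e\subset Q,\,|e|=1}|\nabla_ef|.$$

**(F5) Equilibrium potentials** [FOT, Sections 2.1 and 4.2]. Let $\tau_A$ be the hitting time of a finite set $A$, and let $h(x)=E_xe^{-\tau_A/T}$. For every finitely supported $f$ with $f\ge1$ on $A$,
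$$\|h\|_2^2+T\mathcal E(h)\le\|f\|_2^2+T\mathcal E(f).$$

## 3. First moments: proof of Theorem 3

Fix $\omega$ for which (F1) holds, and for which the almost sure statements of (F2) hold for $\mu$, $\nu$ and $\Gamma\chi$. Define
$$a(t)=\langle u_t,\mu\rangle,\qquad b(t)=\langle u_t,\nu\rangle,\qquad M(t)=E_0|X_t|,$$
$$H(t)=-\langle u_t,\log u_t\rangle,\qquad I(t)=\mathcal E(u_t,\log u_t),$$
$$J(t)=\sum_e\omega_e|e|\,|\nabla_eu_t|,\qquad V(t)=\sum_{|e|=1}|\nabla_eu_t|.$$
By (4),
$$\int_0^t(a+b)\le Ct\qquad(t\ge1). \tag{7}$$
For $\alpha,\beta>0$ we have $(\alpha-\beta)^2\le(\alpha+\beta)(\alpha-\beta)(\log\alpha-\log\beta)$. Cauchy–Schwarz therefore gives
$$J\le\sqrt{aI},\qquad V\le\sqrt{bI}. \tag{8}$$
Also $J\le a$, because $|e|\ge1$.

### 3.1 The entropy estimate

**Lemma 6.** *For $t\ge2$,*
$$M(t)\le\int_0^tJ\le C\sqrt t,\qquad\int_{t/2}^tV\le C\sqrt t.$$

*Proof. Step 1: differentiating $M$ and $H$.* We have $\sum_{e=\{x,y\}}\omega_e(u_t(x)+u_t(y))\le a(t)$, and $a$ is locally integrable. This justifies summation by parts against bounded functions, and the exchange of sums with time integrals.

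Test the heat equation with $|x|\wedge R$ and let $R\to\infty$. This gives $M(t)\le\int_0^tJ<\infty$. The relative entropy of $u_t$ with respect to the probability measure proportional to $e^{-|x|/(1+M(t))}$ is nonnegative. Hence
$$e^{H(t)/d}\le c(1+M(t))<\infty. \tag{9}$$

Let $h_\varepsilon(v)=-\int_0^v(1+\log(w+\varepsilon))\,dw$. Then
$$\sum_xh_\varepsilon(u_t(x))-h_\varepsilon(1)=\int_0^t\mathcal E\big(u_s,\log(u_s+\varepsilon)\big)\,ds.$$
As $\varepsilon\downarrow0$, $h_\varepsilon(v)$ increases to $-v\log v$, and $h_\varepsilon(v)\ge-2v$ for $v,\varepsilon\le1$. The edge terms on the right are nonnegative and also increase. Monotone convergence gives $H(t)=\int_0^tI$.

*Step 2: a lower bound on $H$.* Jensen's inequality, (F4) and (8) give
$$e^{-H(t)/d}\le\|u_t\|_{d/(d-1)}\le V(t)\le\sqrt{b(t)I(t)}.$$
Thus $(e^{2H/d})'\ge2/(d\,b)$ almost everywhere. By Cauchy–Schwarz and (7), for $t\ge1$,
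$$e^{2H(t)/d}\ge\frac2d\int_0^t\frac1b\ge\frac{2t^2}{d\int_0^tb}\ge\frac tC.$$
That is,
$$H(t)\ge\tfrac d2\log t-C\qquad(t\ge1). \tag{10}$$

*Step 3: an upper bound on $H$.* Let $t\ge2$ and $\Delta=(H(t)-\frac d2\log t)_+$. Put $t_j=2^{-j}t$, and choose $j_0$ with $t_{j_0}\in[1,2)$. For $0\le j<j_0$, (10) gives
$$\int_{t_{j+1}}^{t_j}I\le H(t)-H(t_{j+1})\le\Delta+C(j+1).$$
By (7) and (8),
$$\int_0^tJ\le\int_0^2a+\sum_{j<j_0}(Ct_j)^{1/2}\big(\Delta+C(j+1)\big)^{1/2}\le C\sqrt t\,(1+\Delta)^{1/2}.$$
Inserting this in (9) gives $e^{\Delta/d}\le C(1+\Delta)^{1/2}$, so $\Delta\le C$. This proves the first claim.

Together with (10), it also gives $\int_{t/2}^tI\le C$. The second claim now follows from (7) and (8). ∎

### 3.2 Proof of Theorem 3(a)

*Step 1: convergence along good times.* Let $s\to\infty$ along any sequence on which $\sqrt s\,V(s)$ is bounded. We show that $\|u_s-k_s\|_1\to0$ along this sequence.

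By Hölder's inequality and (F4), every finite set $S$ satisfies
$$u_s(S)\le|S|^{1/d}V(s)\le C|S|^{1/d}s^{-1/2}.$$
Apply this to the set in (3) with $n=\sqrt s$. Lemma 6 also gives $P_0(|X_s|>R\sqrt s)\le C/R$. It follows that $\chi(X_s)/\sqrt s\to0$ in probability. By (F1), $X_s/\sqrt s$ converges in law to the distribution with density $k_1$.

The probability densities $f_s(\xi)=s^{d/2}u_s(\lfloor\sqrt s\,\xi\rfloor)$ on $\mathbb R^d$ have bounded first moments. Their $BV$ seminorms equal $\sqrt s\,V(s)$, which is bounded. So they are precompact in $L^1(\mathbb R^d)$. Their only possible limit is $k_1$, which proves the claim.

*Step 2: all times.* Fix $\delta\in(0,1/2)$ and a compactly supported Lipschitz function $\varphi\ge0$ on $\mathbb R^d$. Put $\varphi_s(x)=s^{-d/2}\varphi(x/\sqrt s)$ and $\gamma=\|\varphi-k_1\|_{L^1(\mathbb R^d)}$.

By Lemma 6, for every $t\ge2$ there is $s=s(t)\in[(1-\delta)t,t]$ with $V(s)\le C/(\delta\sqrt t)$. Step 1 and Riemann sums give
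$$\limsup_{t\to\infty}\|u_s-\varphi_s\|_1\le\gamma,\qquad\limsup_{t\to\infty}\|\varphi_s-k_t\|_1\le\gamma+C_\varphi\delta.$$

By (F2), $\mathcal E(\varphi_s)\le C_\varphi s^{-d-1}\mu(\operatorname{supp}\varphi_s)\le C_\varphi s^{-1-d/2}$. The spectral theorem gives $\|P_h\varphi_s-\varphi_s\|_2^2\le h\,\mathcal E(\varphi_s)$. Since $P_h$ preserves mass and positivity,
$$\|P_{t-s}\varphi_s-\varphi_s\|_1=2\|(\varphi_s-P_{t-s}\varphi_s)_+\|_1\le2\big(|\operatorname{supp}\varphi_s|\,\delta t\,\mathcal E(\varphi_s)\big)^{1/2}\le C_\varphi\sqrt\delta.$$
Now $u_t=P_{t-s}u_s$, and $P_{t-s}$ contracts $\ell^1$. Therefore
$$\limsup_{t\to\infty}\|u_t-k_t\|_1\le2\gamma+C_\varphi\sqrt\delta.$$
Let $\delta\to0$, and then choose $\varphi$ so that $\gamma\to0$. ∎

### 3.3 Proof of Theorem 3(b)

*Step 1: an exit estimate.* We claim that
$$P_0\Big(\sup_{s\le t}|X_s|\ge R\Big)\le\frac{C\sqrt t}R\qquad(t\ge2,\ R>0). \tag{11}$$

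Let $\bar u_s$ be the kernel of the walk started at $0$ and killed on leaving $D=\{|x|<R\}$. Put $h_s=\bar u_s/u_s\in[0,1]$ and $N(s)=\sum_D\bar u_s^2/u_s\in[0,1]$. Since $\partial_s\bar u_s=L\bar u_s$ on $D$ and $h_s=0$ off $D$,
$$-N'(s)=2\mathcal E(h_su_s,h_s)-\mathcal E(u_s,h_s^2)=\sum_{e=\{x,y\}}\omega_e\big(u_s(x)+u_s(y)\big)(\nabla_eh_s)^2.$$
Also $|\nabla_e\bar u_s|\le|\nabla_eu_s|+(u_s(x)+u_s(y))|\nabla_eh_s|$. By Cauchy–Schwarz,
$$\sum_e\omega_e|e|\,|\nabla_e\bar u_s|\le J(s)+\sqrt{a(s)\,(-N'(s))}.$$
Testing with the 1-Lipschitz function $\psi(x)=(R-|x|)_+$, we obtain
$$R\,P_0\Big(\sup_{s\le t}|X_s|\ge R\Big)\le R-\langle\bar u_t,\psi\rangle=\int_0^t\mathcal E(\bar u_s,\psi)\,ds\le\int_0^tJ+\Big(\int_0^ta\Big)^{1/2}.$$
Lemma 6 and (7) now give (11).

*Step 2: the corrector is small along the path.* By (F1), it suffices to show that for every $\varepsilon>0$,
$$P_0\Big(\sup_{s\le n^2}|\chi(X_s)|>2\varepsilon n\Big)\to0\qquad(n\to\infty). \tag{12}$$

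Fix $R>0$ and $\delta\in(0,1)$. Let $A_n=\{|x|\le Rn,\ |\chi(x)|\ge2\varepsilon n\}$, and put
$$f(x)=\Big[1\wedge\Big(R+1-\frac{|x|}n\Big)_+\Big]\Big[1\wedge\Big(\frac{|\chi(x)|}{\varepsilon n}-1\Big)_+\Big].$$
Then $f=1$ on $A_n$. By (3), the support $S_n$ of $f$ has $o(n^d)$ points. By (F2),
$$\|f\|_2^2+n^2\mathcal E(f)\le|S_n|+2\mu(S_n)+2\varepsilon^{-2}\,\Gamma\chi(S_n)=o(n^d).$$
By (F5), the function $h(x)=E_xe^{-\tau_{A_n}/n^2}$ satisfies $\|h\|_2=o(n^{d/2})$. The probability of visiting $A_n$ during $[\delta n^2,n^2]$ is at most
$$e\,\langle u_{\delta n^2},h\rangle\le e\,\|u_{\delta n^2}-k_{\delta n^2}\|_1+e\,\|k_{\delta n^2}\|_2\|h\|_2,$$
which tends to $0$ by part (a).

By (11), the walk leaves $\{|x|\le Rn\}$ before time $n^2$ with probability at most $C/R$. On $[0,\delta n^2]$, use $|\chi(X_s)|\le|X_s|+|\Phi(X_s)|$ together with (11) and (F1). Altogether, the limsup of the probability in (12) is at most $C/R+C\sqrt\delta/\varepsilon$. Let $R\to\infty$ and $\delta\to0$. ∎

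## 4. A comparison lemma and the proof of Theorem 4

The next lemma is deterministic. It applies to any conductances for which $\mu$ and $\nu$ are finite everywhere.

**Lemma 7.** *For $K\ge1$ and $\kappa>0$, there is $\eta=\eta(d,K,\kappa)\in(0,1)$ with the following property. Let $n>0$, and let $u,\varphi$ be bounded functions on $\mathbb Z^d$. Put*
$$A=\{u>\varphi\},\qquad W=n^{-2}+|Lu|+\Gamma\varphi.$$
*Suppose that $|A|\le\eta n^d$, that $W(A)\le Kn^{d-2}$, and that*
$$\nu(A\cap Q)\,W(A\cap Q)\le K\rho^{2d-2}(\rho/n)^\kappa \tag{13}$$
*for every cube $Q=Q(x,\rho)$ with $1\le\rho\le n$. Then $u\le\varphi+1$ everywhere.*

*Proof. Step 1: a trace inequality.* Let $v:\mathbb Z^d\to[0,1]$ have nonempty support $S\subset A$. We claim that
$$W(\{v=1\})\le cK\big(|S|/n^d\big)^{\kappa/d}\,\mathcal E(v), \tag{14}$$
where $c=c(d,\kappa)$.

Let $\rho_*$ be the least power of two with $\rho_*^d\ge2|S|$. If $\eta$ is small, then $2\rho_*\le n$. Let $\mathcal E_Q(v)$ be the part of $\mathcal E(v)$ coming from edges contained in $Q$.

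Suppose that $v(x)=1$. The average of $v$ equals $1$ on $Q(x,1)$ and is at most $1/2$ on $Q(x,\rho_*)$. Telescope over dyadic radii, and apply (F4) and Cauchy–Schwarz. Every edge with $\nabla_ev\neq0$ meets $A$, so
$$\frac12\le c\sum_{\rho=2,4,\dots,\rho_*}\rho^{1-d}\,\nu\big(A\cap Q(x,\rho)\big)^{1/2}\,\mathcal E_{Q(x,\rho)}(v)^{1/2}.$$
Since $\sum_\rho(\rho/\rho_*)^{\kappa/2}\le c$, some radius $\rho=\rho_x\le\rho_*$ satisfies
$$\rho^{2d-2}(\rho/\rho_*)^\kappa\le c\,\nu\big(A\cap Q(x,\rho)\big)\,\mathcal E_{Q(x,\rho)}(v).$$
Combining this with (13) for $Q(x,2\rho_x)$ gives
$$W\big(A\cap Q(x,2\rho_x)\big)\le cK(\rho_*/n)^\kappa\,\mathcal E_{Q(x,\rho_x)}(v).$$
Select disjoint cubes $Q(x,\rho_x)$ greedily, in order of decreasing radius. The doubled cubes cover $\{v=1\}$. Summing over the selected cubes proves (14).

*Step 2: iteration.* Put $w=u-\varphi$. For $j\ge0$, let
$$A_j=\{w>1-2^{-j}\},\qquad v_j=1\wedge2^{j+1}(w-1+2^{-j})_+.$$
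Then $v_j$ has support $A_j$ and equals $1$ on $A_{j+1}$. It is a nondecreasing $2^{j+1}$-Lipschitz function of $w$. Hence
$$\mathcal E(v_j)\le2^{j+1}\mathcal E(w,v_j)\le2^{j+1}\Big(|Lu|(A_j)+\Gamma\varphi(A_j)^{1/2}\,\mathcal E(v_j)^{1/2}\Big),$$
and so $\mathcal E(v_j)\le4^{j+1}W(A_j)$.

Let $y_j=n^{2-d}W(A_j)$ and $\beta=\kappa/(2d)$. We have $y_0\le K$ and $|A_j|/n^d\le\min\{\eta,y_j\}$. By (14),
$$y_{j+1}\le cK\eta^\beta\,4^j\,y_j^{1+\beta}.$$
If $cK^{1+\beta}\eta^\beta\le4^{-1/\beta}$, induction gives $y_j\le K4^{-j/\beta}$. Thus $A_j$ is empty for large $j$. ∎

We will use the following consequence of Hölder's inequality twice. Given $q\in(d/2,\infty)$, fix $r\in(1,\infty)$ with $\kappa_0:=2-d/q-d/r>0$. Suppose that a set $A$ and a function $W_0\ge0$ satisfy
$$|A|\le K_0n^d,\qquad\sum_A\nu^q\le K_0n^d,\qquad\|W_0\|_{\ell^r(A)}\le K_0n^{d/r-2}. \tag{15}$$
Then there is $K=K(d,q,r,K_0)$ such that, for every cube $Q=Q(x,\rho)$,
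$$W_0(A)\le Kn^{d-2},\qquad\nu(A\cap Q)\,W_0(A\cap Q)\le K\rho^{2d-2}(\rho/n)^{\kappa_0}. \tag{16}$$

### Proof of Theorem 4

Fix $q'\in(d/2,q)$, and put $Z=\sup_t\langle u_t,\nu^{q'}\rangle^{1/q'}$. By (5), $Z\in L^q(\mathbb P)$. We prove that
$$\|u_t\|_\infty\le c\,(Z/t)^{d/2}\qquad(t>0), \tag{17}$$
which gives the first assertion. This is a statement about one fixed environment. Multiplying all conductances by $Z$ and rescaling time, we may assume that $Z=1$.

Fix $T>0$, and let $S=\sup_{0<t\le T}t^{d/2}\|u_t\|_\infty<\infty$. Suppose that $S\ge3$. Choose $t\le T$ such that $\|u_t\|_\infty>2\lambda$, where $\lambda=St^{-d/2}/3$.

We apply Lemma 7 with $n=\sqrt t$, $u=u_t/\lambda$ and $\varphi=1$. The set $A=\{u_t>\lambda\}$ satisfies
$$|A|\le\lambda^{-1}=3n^d/S,\qquad\sum_A\nu^{q'}\le\lambda^{-1}\le n^d.$$
Since $\|u_{t/2}\|_\infty\le3\cdot2^{d/2}\lambda$, (6) gives
$$\|Lu\|_r\le cn^{-2}\lambda^{-1/r}\le cn^{d/r-2}.$$
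Thus (15) holds with exponent $q'$, with $W_0=n^{-2}+|Lu|$, and with $K_0$ depending only on $d$ and $q'$.

Let $\eta$ be the constant of Lemma 7 for the resulting $K$ and $\kappa_0$ in (16). If $S\ge3/\eta$, the lemma gives $u_t\le2\lambda$, a contradiction. Hence $S<3/\eta$ for every $T$, which proves (17).

Interpolating between (17) and Theorem 3(a) gives the convergence in $\ell^r$. The case $r=2$, together with $u_{2t}(0)=\|u_t\|_2^2$, gives the on-diagonal limit. ∎

## 5. Proof of Theorem 1

Decrease $p$ and $q$ to finite values, keeping $p>1$ and (2). Then the stationary field
$$G=1+\mu_m^p+\nu^q$$
has a finite moment of some order greater than one. By (5), $\sup_t\langle u_t,G\rangle<\infty$ almost surely.

Fix a typical $\omega$ and $\varepsilon>0$. Constants $C$ may now depend on $\varepsilon$. For large $t$, put
$$n=\sqrt t,\qquad U=n^du_t/\varepsilon,\qquad F=n^dk_t/\varepsilon,\qquad D=\{U>1\}\cup\{F>1\}.$$
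The function $F$ is $C/n$-Lipschitz, and $\{F>1\}\subset\{|x|\le Cn\}$. Also $G(\{U>1\})\le\langle U,G\rangle\le Cn^d$. By (F2), (6) and Theorem 4,
$$G(D)\le Cn^d,\qquad\|LU\|_r\le Cn^{d/r-2}. \tag{18}$$
By Theorem 3(a),
$$\#\{|U-F|>1\}=o(n^d). \tag{19}$$

*Step 1: flattening $F$ across bad slabs.* For $1\le i\le d$, let $B_i$ be the set of $j\in\mathbb Z$ such that, for some integer $h\ge0$,
$$G\big(D\cap\{x:|x_i-j|\le h\}\big)>\lambda(2h+1)n^{d-1}.$$
The one-dimensional Hardy–Littlewood inequality and (18) give $|B_i|\le Cn/\lambda$.

Define $\psi_i:\mathbb Z\to\mathbb Z$ by $\psi_i(0)=0$ and $\psi_i(j+1)-\psi_i(j)=1_{\{j\notin B_i\}}$. Put
$$\widetilde F(x)=F\big(\psi_1(x_1),\dots,\psi_d(x_d)\big).$$
Since $|\psi_i(j)-j|\le|B_i|$, we can fix $\lambda$, independently of $t$, so that
$$|B_i|\le n\qquad\text{and}\qquad\|\widetilde F-F\|_\infty\le1.$$
Moreover,
$$\Gamma\widetilde F\le Cn^{-2}\sum_{i=1}^d\Gamma_i,\qquad\Gamma_i(y):=\sum_z\omega_{yz}\big(\psi_i(z_i)-\psi_i(y_i)\big)^2\le\mu_m(y).$$
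In particular, $\Gamma\widetilde F(D)\le Cn^{d-2}$.

*Step 2: the bound on cubes.* Fix $i$ and a cube $Q=Q(x,\rho)$ with $\rho\le n$. Let $s=\operatorname{dist}(x_i,\mathbb Z\setminus B_i)$ and $R=\max\{\rho,s\}$, so that $R\le n$.

The cube $Q$ lies in a slab $\{|y_i-j|\le2R\}$ with $j\notin B_i$. Hence
$$G(D\cap Q)\le CRn^{d-1}. \tag{20}$$
We also have
$$\Gamma_i(y)\le(2\rho/R)^{m-2}\mu_m(y)\qquad(y\in Q). \tag{21}$$
If $s<2\rho$, this is clear, because $2\rho/R\ge1$. If $s\ge2\rho$, then $\psi_i(z_i)\ne\psi_i(y_i)$ forces $|z-y|\ge s-\rho\ge R/2$. Therefore $\Gamma_i(y)\le(2/R)^{m-2}\mu_m(y)$, which implies (21).

Hölder's inequality gives $\nu(D\cap Q)\,\mu_m(D\cap Q)\le|Q|^{2-\sigma}G(D\cap Q)^\sigma$. With (20) and (21), this yields
$$\begin{aligned}n^{-2}\,\nu(D\cap Q)\,\Gamma_i(D\cap Q)&\le Cn^{-2}(\rho/R)^{m-2}\rho^{2d-d\sigma}(Rn^{d-1})^\sigma\\&=C\rho^{2d-2}\,(\rho/R)^{m-d\sigma}\,(R/n)^{2-(d-1)\sigma}.\end{aligned}$$
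By (2), $\kappa_1:=\min\{m-d\sigma,\ 2-(d-1)\sigma\}$ is positive. Since $\rho\le R\le n$, summing over $i$ gives
$$\nu(D\cap Q)\,\Gamma\widetilde F(D\cap Q)\le C\rho^{2d-2}(\rho/n)^{\kappa_1}. \tag{22}$$

*Step 3: conclusion.* We apply Lemma 7 to the two pairs
$$(u,\varphi)=(U,\widetilde F+2)\qquad\text{and}\qquad(u,\varphi)=(-U,-\widetilde F+2).$$
In both cases $A\subset\{|U-F|>1\}\subset D$.

By (18), condition (15) holds for $W_0=n^{-2}+|LU|$. By (16), Step 1 and (22), both hypotheses on $W$ in Lemma 7 hold, with $\kappa=\min\{\kappa_0,\kappa_1\}$ and with $K$ independent of $t$. By (19), $|A|\le\eta n^d$ for all large $t$.

The lemma gives $|U-\widetilde F|\le3$, and so $|U-F|\le4$. That is, $t^{d/2}\|u_t-k_t\|_\infty\le4\varepsilon$ for all large $t$. ∎

## 6. Proof of Theorem 2

For any stopping time $\tau$, symmetry and the strong Markov property give
$$u_t(x)\ge E_x\big[u_{t-\tau}(X_\tau);\ \tau<t\big]. \tag{23}$$
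We plant rare finite patterns that make (23) incompatible with (LLT).

### 6.1 From finite patterns to an ergodic environment

A *pattern of size $N$* consists of a set $\Lambda\subset\mathbb Z^d\cap[-N/3,N/3]^d$ containing $0$, a weight $g:\Lambda\to[1,\infty)$, and deterministic conductances such that:

* nearest-neighbour conductances are positive, and equal $1$ on edges not meeting $\Lambda$;
* longer edges have conductance $0$ unless both endpoints lie in $\Lambda$;
* $\mu_m\le c_0g^{1/p}$ and $\nu\le c_0g^{1/q}$ on $\Lambda$, where $c_0$ is a fixed constant and $1/\infty=0$.

The *cost* of the pattern is $N^{-d}g(\Lambda)$.

**Lemma 8.** *Suppose that there are patterns of prime sizes $N_j\to\infty$ with costs $\gamma_j\to0$. Suppose also that the walk started at $0$ in the $j$-th pattern has a stopping time $\tau_j$, no later than its exit time from $\Lambda_j$, such that*
$$\big(\tau_j/N_j^2,\ X_{\tau_j}/N_j\big)\to(\theta,\zeta)\quad\text{in probability},$$
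*where $(\theta,\zeta)$ is $(1,0)$ or $(0,e_1/4)$. Then there is a stationary ergodic environment with moments $(m,p,q)$ for which (LLT) fails almost surely.*

*Proof.* Pass to a subsequence on which the $N_j$ are large and distinct, and
$$\sum_jN_j^{2d}\sum_{i>j}\gamma_i<\infty. \tag{24}$$
Repeat the $j$-th pattern with period $N_j$ in each coordinate. Translate it by a uniform element of $(\mathbb Z/N_j\mathbb Z)^d$, independently for different $j$. Call the resulting set $\widehat\Lambda_j$ and the resulting weight $\hat g_j$, extended by zero. By the Chinese remainder theorem, $\mathbb Z^d$ has dense image in $\prod_j(\mathbb Z/N_j\mathbb Z)^d$. So translations act ergodically on this product.

We have $\mathbb P(x\in\widehat\Lambda_j)\le\mathbb E\hat g_j(x)=\gamma_j$. Thus $G=1+\sum_j\hat g_j$ is integrable, and almost surely each site lies in only finitely many $\widehat\Lambda_j$.

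Give an edge $e$ its conductance in the $j$-th periodic pattern, where $j$ is the largest index such that $e$ meets $\widehat\Lambda_j$. If there is no such index, put $\omega_e=1_{\{|e|=1\}}$. This defines a stationary ergodic environment.

All long edges of positive conductance at a site $x$ come from a single pattern, namely the last one containing $x$. They contribute at most $c_0G(x)^{1/p}$ to $\mu_m(x)$. A nearest-neighbour edge satisfies
$$\omega_{xy}\le c\,(G(x)+G(y))^{1/p},\qquad\omega_{xy}^{-1}\le c\,(G(x)+G(y))^{1/q}.$$
So the environment has moments $(m,p,q)$.

By (24) and Borel–Cantelli, almost surely for all large $j$, no $\widehat\Lambda_i$ with $i>j$ meets $[-N_j^2,N_j^2]^d$. Fix $\xi_0\in\mathbb R^d$. There is a copy of the $j$-th pattern based at a point $x_j\in N_j(\xi_0+[0,1]^d)$. For large $j$, all edges meeting this copy carry the conductances of the pattern.

Suppose that (LLT) holds for such an environment. Pass to a subsequence along which $x_j/N_j\to\xi$. Applying (23) at $x=x_j$ and $t=TN_j^2$, with $T>\theta$, gives
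$$k_T(\xi)\ge k_{T-\theta}(\xi+\zeta).$$
If $(\theta,\zeta)=(1,0)$, this is false for $\xi_0=0$ and $T$ large. If $(\theta,\zeta)=(0,e_1/4)$, it is false for $T=1$ and $\xi_0=-Re_1$ with $R$ large. ∎

### 6.2 Cases (a)–(c)

In these cases $N$ is a large prime, $\delta>0$ is small, and $g$ is constant on $\Lambda$. Nearest-neighbour edges meeting $\Lambda$ have conductance $g^{-1/q}$, unless stated otherwise. Each pattern has cost $O(N^{-\delta})$. Put $z=\lfloor N/4\rfloor e_1$.

**(a)** Take $\Lambda=\{0\}$ and $g=N^{d-\delta}$, with $(d-\delta)/q>2$. The jump rate at $0$ is $o(N^{-2})$. Let $\tau$ be the minimum of $N^2$ and the first jump time. Lemma 8 applies with $(\theta,\zeta)=(1,0)$.

In (b) and (c) we may now assume that $q\ge d/2$. Then $g^{1/q}\le N^2$.

**(b)** Take $\Lambda=\{0,z\}$ and $g=N^{d-\delta}$, with $(d-\delta)\sigma>m$. Put $\omega_{0z}=g^{1/p}N^{-m}$, and let $\tau$ be the first jump time. Since $g^\sigma N^{-m}\to\infty$, the first jump goes to $z$ with probability tending to one. Also $E_0\tau\le N^mg^{-1/p}=o(g^{1/q})=o(N^2)$. Lemma 8 applies with $(0,e_1/4)$.

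**(c)** Let $\Lambda$ be the lattice segment from $0$ to $z$. Take $g=N^{d-1-\delta}$, with $(d-1-\delta)\sigma>2$. Give the nearest-neighbour edges inside $\Lambda$ conductance $g^{1/p}$.

The walk restricted to the segment reaches $z$ in mean time at most $N^2g^{-1/p}=o(g^{1/q})$. The full walk leaves the segment at rate at most $2dg^{-1/q}$. Let $\tau$ be the first time it reaches $z$ or leaves $\Lambda$. Lemma 8 applies with $(0,e_1/4)$.

### 6.3 The critical case (d)

Let $m=2$ and $\sigma=2/d$. We use a chain of cubes of rapidly increasing size, through which the walk moves in one direction.

Let $K$ be a large integer. Since $p>1$, we can choose an integer $R\ge K$ with $R^{d-d/p}\ge K^2$. Put $r_i=R^{i+1}$ for $0\le i\le K$. Choose a prime $N$ so large that $\ell=\lfloor N/(4K)\rfloor\ge10r_K$. Define lattice cubes
$$Q_i=i\ell e_1+[-2r_i,2r_i]^d,\qquad Q_i'=i\ell e_1+[-r_i,r_i]^d,$$
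and let $\Lambda=\bigcup_{i=0}^KQ_i$. Set
$$g_i=(K^{1/4}\ell/r_i)^d,\qquad\varepsilon_i=g_i^{-1/q},\qquad a_i=g_i^{1/p}\ell^{-2}.$$

Let $g=g_i$ on $Q_i$. Give the nearest-neighbour edges meeting $Q_i$ conductance $\varepsilon_i$. For $i<K$, join each $x\in Q_i$ to each $y\in Q_{i+1}'$ by an edge of conductance $a_i/|Q_{i+1}'|$.

From every point of $Q_i$ with $i<K$, the walk jumps forward to $Q_{i+1}'$ at total rate $a_i$. For $i\ge1$, it jumps backward from $Q_i$ at rate at most
$$a_{i-1}|Q_{i-1}|/|Q_i'|\le cR^{d/p-d}a_i\le cK^{-2}a_i. \tag{25}$$
All long edges have length at most $c\ell$. Hence $\mu_2\le cg^{1/p}$ and $\nu\le2dg^{1/q}$ on $\Lambda$, with $c$ independent of $K$. The cost is at most
$$cK\cdot K^{d/4}(\ell/N)^d\le cK^{1-3d/4},$$
which tends to zero because $d\ge2$.

Start the walk in $Q_i'$, with $i<K$. Generate the forward jump by an independent exponential clock of rate $a_i$. By (25), a backward jump from $Q_i$ occurs before the clock rings with probability at most $cK^{-2}$.

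To leave $Q_i$ by nearest-neighbour steps, some signed coordinate displacement $S_t$ must exceed $r_i$. Here $S$ is a simple random walk with rate $\varepsilon_i$ in each direction. Since $\sigma=2/d$,
$$\lambda:=\Big(\frac{a_i}{2\varepsilon_i}\Big)^{1/2}=\frac{K^{1/4}}{\sqrt2\,r_i}\le1.$$
Therefore $2\varepsilon_i(\cosh\lambda-1)\le a_i$, and $e^{\lambda S_t-a_it}$ is a supermartingale. So the walk leaves $Q_i$ in this way before the clock rings with probability at most $2de^{-\lambda r_i}$.

It follows that the walk started at $0$ passes successively through $Q_1',\dots,Q_K'$ without leaving $\Lambda$, with probability at least
$$1-K\big(cK^{-2}+2de^{-K^{1/4}/\sqrt2}\big).$$
This tends to $1$ as $K\to\infty$. On this event, the travel time is the sum of the $K$ clocks, and that sum has mean
$$\sum_{i<K}a_i^{-1}\le K\ell^2\le N^2/K.$$
Let $\tau$ be the first time the walk reaches $Q_K$ or leaves $\Lambda$. Lemma 8 applies with $(0,e_1/4)$. This completes the proof of Theorem 2. ∎

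## 7. Proof of Corollary 5

Here $\nu\equiv2d$, and $\mathbb E\mu(0)<\infty$ because $s>2$. So Theorems 3 and 4 apply.

Suppose that $s>d$, and choose $p\in(d/2,s/2)$. Rosenthal's inequality gives
$$\mathbb E\mu(0)^p\le c\,(\mathbb E\mu(0))^p+c\sum_{z\ne0}|z|^{2p-d-s}<\infty.$$
Theorem 1 applies with $m=2$ and $q=\infty$.

Now suppose that $2<s\le d$. Let $B$ be the closed unit ball in $\mathbb R^d$. Choose a disjoint translate $B'$, so far away that
$$\max_{B'}k_1<(2d+1)^{-1}\min_Bk_1. \tag{26}$$
Let $E_n$ be the event that some lattice point $x\in nB'$ has at least one open long edge, and that all its open long edges end in $nB$.

For large $n$, there is an open edge between $nB'$ and $nB$ with probability at least $1-\exp(-cn^{d-s})$, which is bounded away from zero. Having revealed only the edges between these two sets, choose an endpoint $x\in nB'$ of such an edge. The remaining long edges at $x$ are all closed with conditional probability at least $\prod_{|z|>1}(1-|z|^{-d-s})>0$. Thus $\liminf_n\mathbb P(E_n)>0$.

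The event $E_n$ depends only on edges meeting $nB'$, so $\limsup_nE_n$ is a tail event. It therefore has probability one.

On $E_n$, the first jump from $x$ has mean waiting time at most $1$, and it lands in $nB$ with probability at least $1/(2d+1)$. If (LLT) held, then (23) with $t=n^2$ would contradict (26). ∎
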